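# The time of bootstrap percolation in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be the percolation time of $r$-neighbour bootstrap percolation on $[n]^d$ with a $p$-random initial set, where either $d=r=3$, or $r=2$ and $d\ge2$. We prove that $T$ is within a factor $1+o(1)$ of its median whenever percolation is likely and $1-p=n^{-o(1)}$. Near the critical probability we give an asymptotic formula for $T$, and for the infection time of the origin in $\mathbb Z^d$, in terms of the critical grid size and the speed of a flat interface.

## 1. Introduction

In $r$-neighbour bootstrap percolation, a model due to Chalupa, Leath and Reich [13], a set $A$ of sites of $[n]^d$ or $\mathbb Z^d$ is infected at time zero. At each step, every site with at least $r$ infected neighbours becomes infected, and no site recovers. We write $[A]_t$ for the infected set at time $t$, and $[A]$ for the union of these sets. Throughout, $A$ contains each site independently with probability $p$. Let $T$ be the time at which all of $[n]^d$ is infected, and say that $A$ *percolates* if $T<\infty$. Let $\tau$ be the infection time of the origin in $\mathbb Z^d$.

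The order of the critical probability for percolation was found by Aizenman and Lebowitz [3] for $r=2$, and by Cerf and Cirillo [12] for $d=r=3$. Sharp thresholds were proved by Holroyd [17] for $d=r=2$, by Balogh, Bollobás and Morris [7] for $d=r=3$, and in general in [6]. These theorems say rather little about time. For $d=r=3$ they concern the scale $\exp\exp((\lambda+o(1))/p)$, where $\lambda\approx0.4039$, and the error is at the top of the tower. Even in two dimensions, estimates such as those of [16] determine $\tau$ only up to a superpolynomial factor.

The time $T$ was studied for $p$ close to $1$ in [10, 11]. For $d=r=2$, Balister, Bollobás and Smith [5] determined it asymptotically when $\liminf p\log\log n>\pi^2/9$, and up to a constant factor when $p$ exceeds the critical probability by a constant factor. Zhu [20] has adapted their method for large $p$ to higher dimensions. It was asked in [5] whether $T$ is concentrated under the sole assumption that percolation is likely. We prove that it is, for the two-neighbour model in every dimension and for the three-neighbour model in three dimensions.

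In all three theorems, **either $r=2$ and $d\ge2$, or $d=r=3$.**

**Theorem 1.** *Let $p=p(n)$ be such that $A$ percolates with high probability and $1-p=n^{-o(1)}$. Then $T=(1+o(1))\operatorname{median}(T)$ with high probability.*

The condition on $1-p$ serves only to ensure that $T\to\infty$.

To state the formula we need three quantities. The *critical grid size* $K=K(p)$ is the least $n$ for which $A$ percolates with probability at least $1-1/e$. Put $h=K^{1/\log(1/p)}$. For a unit vector $u$, consider the median infection time of the origin when the initial set is $A\cup\{x:x\cdot u\le-h\}$. Define the *speed* $v=v(p)$ by letting $h/v$ be the supremum of these medians. We shall see that $v\to0$ as $p\to0$.

Finally, let $g$ be the decreasing bijection of $(0,\infty)$ satisfying $g(z)e^{-g(z)}=ze^{-z}$, and set
$$\alpha_d=\int_0^\infty g(z^{d-1})\,dz,\qquad t(N)=\frac K{2v}\Big(\frac{\alpha_d}{\log N}\Big)^{(d-1)/d}.$$

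**Theorem 2.** *Let $p\to0$. Then with high probability*
$$\tau=(1+o(1))\,t(1/v).$$
*If also $n/K\to\infty$ and $\log(n/K)\le v^{-o(1)}$, then with high probability*
$$T=(1+o(1))\,t\big(\min\{n/K,1/v\}\big).$$

Thus the density of infected sites in $\mathbb Z^d$ rises from $o(1)$ to $1-o(1)$ within a negligible fraction of the elapsed time. As in [5], the formula involves $K$, for which no asymptotic expression is available. The next theorem says that $K^{-d}$ is the density of growing droplets.

**Theorem 3.** *If $p\to0$ and $n\le K^2$, then $A$ percolates with probability $1-e^{-(n/K)^d}+o(1)$.*

We sketch the proofs in Section 2 and collect tools in Section 3. Theorem 3 is proved in Section 4, Theorem 2 in Sections 5–7, and Theorem 1 in Section 8.

## 2. Sketch of proofs

### 2.1. Theorems 2 and 3

Droplets appear with density $K^{-d}$ and grow as cubes at speed $v$. When two of them meet, the smallest box containing both fills at a far greater speed. At time $t$ we therefore see a second bootstrap process, in the continuum, whose initial set is a Poisson collection of cubes of side $2vt$. Its sharp threshold gives $t(N)$. A final bootstrap phase of this kind was found in a stochastic growth model by Bollobás, Griffiths, Morris, Rolla and Smith [9].

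The main difficulty is that for $r=3$ a large infected component need not resemble a box. We must exclude thin or porous structures that travel a long way without becoming droplets, or that run ahead of an interface. We show geometrically that every long component can be turned into a droplet by adding $(\log K)^{1-c}$ sites. An exploration argument then shows that the random set already supplies such sites.

### 2.2. Theorem 1

It suffices to show that increasing $t$ by a factor $1+\varepsilon$ greatly reduces the probability that a given box of side $t$ is not yet infected. For $t\gg t(1/v)$ this follows from a disjoint occurrence inequality. For $t=O(t(1/v))$, the extra time enlarges every droplet, and we measure the effect using two isoperimetric inequalities, one in $\mathbb Z^d$ and one in the space of configurations.

## 3. Definitions and tools

Until Section 8 we assume $p\to0$. We write $c$ and $C$ for positive constants that may change from line to line, and we omit rounding. Distances are in the $\ell^\infty$ norm unless stated otherwise. Boxes are axis-parallel, and the *hull* of a set is the smallest box containing it. A box is *internally spanned* if the process restricted to it infects it. Elements of $A$ are *seeds*. We use freely the Harris and van den Berg–Kesten (BK) inequalities, and the fact that information travels at speed at most $1$.

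Put $L=1/p$ if $r=2$, and $L=e^{\lambda/p}$ if $r=3$. By [3] and [7, Theorems 1 and 5],
$$\log K=\Theta(L^{1/(d-1)})\quad(r=2),\qquad \log K=L^{1+o(1)}\quad(r=3).\tag{1}$$
A probability is *negligible* if it is $O(\exp(-L^{3/2}))$; it is then smaller than every power of $1/K$.

A *slab* is a union of two adjacent coordinate hyperplanes. A site of a slab has exactly one neighbour outside it. A *$j$-cluster* is a finite connected set that can be ordered so that each of its non-seeds has $j$ earlier neighbours. A *cluster* is an $r$-cluster. The first site of a 2-cluster in any slab is a seed, so a 2-cluster of diameter $n$ contains at least $n/2$ seeds.

We use the Aizenman–Lebowitz lemma in the following form.

**Lemma 4.** *A finite ordered connected set $W$ of diameter at least $n\ge1$ has a connected subset of diameter between $n$ and $2n$ that contains all earlier $W$-neighbours of its sites.*

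*Proof.* Add the sites in order, and take the first component to reach diameter $n$. ∎

Fix a constant $n_0\ge20$. A site is *crowded* if there are $n_0$ seeds within distance $4n_0$ of it. This has probability $O(p^{n_0})$. Every 2-cluster of diameter at least $2n_0$ contains a crowded site.

A *cross* of thickness $m$ is a union of $d$ boxes, the $i$th of which extends a common cube of side $m$ in the directions $\pm e_i$. Let $\mu=d$ if $r=2$, and $\mu=p^{-2}$ if $r=3$. We say that $A$ is *$m$-regular* in a region if the following hold there.

(a) Every $(d-1)$-dimensional cube of side $m$ is internally spanned under the $(r-1)$-neighbour rule.

(b) Every infected cross of thickness $m$, whose hull has longest side $n$, infects its hull within time $\mu n$.

By (a), an infected cube of side $m$ infects everything within distance $n$ in time $dnm^{d-1}$. Property (b) also fills the hull of two infected boxes whose intersection contains a cube of side $m$.

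**Lemma 5.** *If $m\ge L^4$, then $A$ is $m$-regular in a given cube of side $K^{O(1)}$ with probability at least $1-\exp(-\sqrt m/2)$.*

*Proof.* For $r=2$, (a) requires one seed in each cube and (b) is deterministic. Let $r=3$. We may assume that every segment of length $m^{2/3}$ contains a seed. A square of side $m$ is then internally spanned if one of $m^{2/3}$ disjoint subsquares of side $m^{2/3}$ is. Each of these events has probability at least $1/2$ by [17, Theorem 1], which gives (a).

For (b), consider a quadrant between two arms of the cross. It is a union of parallel segments of length $m$, and each of its sites has two predecessors, namely its neighbours towards the two arms. Let $G(z)$ be the distance from $z$ to the first seed along its segment, looking towards the midpoint. Once the predecessors of the sites between $z$ and this seed are infected, $z$ is infected within $G(z)$ steps.

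The filling time is therefore at most the maximum of $\sum G(z_i)$ over sequences of length at most $2n$, with at most $2(G(z_i)+1)$ choices for $z_{i+1}$. The segments visited are distinct, so the expected sum of $\exp(p\sum G(z_i)/2)$ over sequences from a given site is at most $(C/p)^{2n}$. Thus its infection time exceeds $\mu n/2$ with probability at most $e^{-n}$. When all the quadrants are full, the hull fills in $3n$ further steps. ∎

**Lemma 6.** *Suppose each site is marked with probability at most $q$, independently for sites pairwise more than $n$ apart. Let $t\ge n$ and $j\ge Ctq^{1/d}$. With probability at least $1-2^{-j}$, for every walk from the origin of total length at most $t$, the marked sites within distance $n$ of the walk can be covered by $j$ cubes of radius $10n$.*

*Proof.* Otherwise there is a sequence of $j$ marked sites, pairwise more than $10n$ apart, whose successive distances, starting from the origin, sum to at most $3t$. There are at most $(C't/j)^{dj}$ such sequences. ∎

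## 4. Nucleation and the critical grid size

Let $\Lambda$ be a cube of side $L^4$, and let $\Lambda^+$ be the concentric cube of twice the side. An ordered set $S$ is *admissible* if it contains $A\cap\Lambda^+$ and every non-seed of $S\cap\Lambda^+$ has $r$ earlier neighbours in $S$. Nothing is assumed outside $\Lambda^+$.

**Lemma 7.** *There is $\varepsilon_0>0$ such that the following holds with high probability, where $k=L^{1-\varepsilon_0}$ if $r=3$ and $k=0$ if $r=2$. If $S$ is admissible and $S\cap\Lambda^+$ has a component of diameter at least $L^3$ meeting $\Lambda$, then for some $Y\subset\Lambda^+$ with $|Y|\le k$, the process in $\Lambda^+$ started from $(S\cap\Lambda^+)\cup Y$ infects $\Lambda$.*

We call $\Lambda$ *good* if it has this property. For $r=2$ the lemma is immediate: the component fills its hull, which then grows because every segment of length $p^{-2}$ contains a seed. In Sections 4.1 and 4.2 we take $d=r=3$.

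### 4.1. The environment

Set
$$a=p^{-3},\quad b=p^{-6},\quad m=p^{-7},\quad s_-=L^{1-2\varepsilon_0},\quad s_+=L^{1+3\varepsilon_0},\quad\Delta=4s_+/s_-.$$
For a slab $H$, let $Z(H)$ be the union of the 2-clusters in $H$ of diameter less than $a$.

Take a slab $H$, a perpendicular plane $\Pi$, and a slab $H'$ containing $\Pi$. Let $W\subset H$ be connected, have diameter between $10a$ and $20a$, and lie strictly on the side of $\Pi$ away from $H'\setminus\Pi$. Suppose $W$ can be ordered so that each non-seed has two neighbours that are either earlier in $W$ or in $H\cap\Pi\cap Z(H')$. Then we call the sites of $W$ *sources*.

A *weak source* is a site of a 2-cluster of diameter between $a$ and $2a$ that is contained in a union of three slabs.

**Lemma 8.** *A site is a source with probability at most $L^{-5/4}$, and a weak source with probability at most $L^{-c_0}$, for an absolute constant $c_0>0$.*

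*Proof.* Near a weak source, three slabs contain a 2-cluster of diameter between $n=c/p$ and $2n$. This places $n/2$ seeds among $O(n^2)$ sites, which has probability at most $(Cnp)^{n/2}\le e^{-n}$ for small $c$. There are only $p^{-O(1)}$ choices of position.

For sources, project $H$ and $H'$ onto planes. The projected seeds have density $q=2p-p^2$, and two-neighbour growth projects to two-neighbour growth. Let $\mathcal E$ be the event that the two-neighbour closure of a $q$-random subset of a square of side $100a$ contains a rectangle with a side at least $M/p$. Holroyd [17, Theorem 2(ii) and the proof of Theorem 1(ii)] showed that a rectangle with longest side between $M/p$ and $2M/p+1$ is internally spanned with probability at most $\exp(-(\pi^2/9-\varepsilon)/q)$, if $M=M(\varepsilon)$ is large. So we may fix $M$ with $\mathbb P(\mathcal E)\le e^{-0.54/p}$.

Choose coordinates with $H=\{x_1\in\{0,1\}\}$, $\Pi=\{x_2=0\}$ and $W\subset\{x_2<0\}$. By Lemma 4 we may replace $W$ by a subset of diameter between $M/p$ and $2M/p$. Fix an interval $I$ of length $2M/p$ containing its third coordinates. Let $J$ be the set of $j\in I$ such that the closure of the projected seeds of $H'$, in the surrounding square of side $100a$, contains $(0,j)$ or $(1,j)$.

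We first bound the number of likely values of $J$. Unless $\mathcal E$ occurs in $H'$, each interval of $J$ comes from an internally spanned rectangle within distance $O(1/p)$, and these rectangles are disjoint. Each has either $p^{-1/2}/2$ seeds or a seed within distance $2p^{-1/2}$ of $\{0\}\times I$. For any fixed $\varepsilon>0$, except with probability $e^{-1/p}$, there are $O(1/p)$ seeds in the whole region and at most $\varepsilon/p$ in this strip. So $J$ has at most $2\varepsilon/p$ intervals. For small $\varepsilon$ this leaves at most $e^{0.01/p}$ values.

For such a value $J_0$, define two increasing events for a single $q$-random planar set. Let $E$ be the event that a connected set of diameter at least $M/p$ grows in $\{x_2<0\}$ with help from $\{0\}\times J_0$. Let $E'$ be the event that the closure contains $(-1,j)$ or $(0,j)$ for every $j\in J_0$. Since $(0,j)$ can help only $(-1,j)$, we have $E\cap E'\subset\mathcal E$.

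The seeds in $H'$ are independent of those in $\{x_2<0\}$. So, by Harris's inequality, $J_0$ contributes at most $\mathbb P(E)\mathbb P(E')\le\mathbb P(\mathcal E)$. The total is at most $e^{-0.52/p}\le L^{-5/4}$. ∎

Fix $\varepsilon_0=\min\{0.003,c_0/30\}$. Call a set of sites *separated* if they are pairwise more than $100a$ apart.

**Lemma 9.** *With high probability the following hold throughout $\Lambda^+$.*

* **(G1)** *Every segment of length $a$ contains a seed.*
* **(G2)** *No cube of side $10b$ contains $p^{-2}$ crowded sites pairwise more than $a$ apart.*
* **(G3)** *Every $2s_+\times20\Delta\times20\Delta$ box contains at most $100$ separated sources and at most $L^{1-c_0/2}$ separated weak sources.*
* **(G4)** *No cube of side $10s_+$ contains a sequence of $L^{0.9}$ separated sources along which two of the coordinates are strictly monotone.*
* **(G5)** *Every infected box within distance $L^3$ of $\Lambda$, with sides at least $s_-,s_-,s_+$, grows to cover $\Lambda$.*
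* **(G6)** *Let $\Pi,\Pi'$ be adjacent planes, and let $W\subset\Pi'$ be an ordered set containing a path of diameter $a$. If every non-seed of $W$ within distance $a/2$ of the path has two earlier neighbours in $W$, then $W$ is adjacent to a seed in $\Pi$.*

*Proof.* The first four are union bounds. In (G2) each cube fails with probability at most $(Cb^3p^{n_0})^{p^{-2}}$. In (G3) the expected numbers of sources and weak sources are at most $L^{-1/5}$ and $o(L^{1-c_0/2})$. In (G4) the expected number of sequences of length $n=L^{0.9}$ is at most $(Cs_+^3L^{-5/4}/n^2)^n$.

For (G5) we use [7, Lemma 8]: in an $(a+1)\times(a+1)\times2$ box, with threshold $2$ in the first layer and $3$ in the second, an $a\times a$ square of the first layer is infected with probability at least $L^{-2-o(1)}$. Since $s_-s_+=L^{2+\varepsilon_0}$, this occurs on every face of dimensions at least $s_-\times s_+$. By (G1), every such face advances.

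For (G6) we use blocking corners, as in [15]. Call a site of $\Pi'$ *vacant* if it is adjacent to a seed of $\Pi$, and suppose $W$ has no vacant site. Divide $\Pi'$ into cells of side $n=p^{-3/4}$, and consider a cell centred at $0$. Since $n(np)^2\to\infty$, with high probability some row at height $y\in[3n,4n]$ has vacant sites at $x_-\in[-2n,-n]$ and $x_+\in[n,2n]$. Let $\Omega$ be the union of $[x_-,x_+]\times[0,y]$ and three similar rectangles pointing in the other directions. Every site of $\Omega$ with two neighbours in $\Pi'\setminus\Omega$ is vacant.

With high probability $\Omega$ has no crowded site and no seed within distance $10n_0$ of its boundary. The two-neighbour closure of its seeds then has bounded components, all away from the boundary. The first site of $W\cap\Omega$ outside this closure would need two neighbours outside $\Omega$, which is impossible. So the path avoids the cell.

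These events have bounded range of dependence on the lattice of cells. By Peierls' argument, a path of diameter $a$ from a given site can use only the remaining cells with probability at most $e^{-ca/n}\le e^{-p^{-2}}$. ∎

### 4.2. Proof of Lemma 7

Assume (G1)–(G6). Let $\mathcal K$ be the given component, and fix $x\in\mathcal K\cap\Lambda$. We infect boxes with all sides at least $a$. The *cost* of an operation is the number of sites we add to $Y$.

A *wall* of a box is the rectangle $F$ of outside sites adjacent to one of its faces. Let $F'$ be the next parallel rectangle outwards, and $H_F$ the slab containing $F\cup F'$. The *rim* of $F$ is its boundary as a rectangle.

By (G1), a connected infected subset of $F$ of diameter $a$ infects $F$. So adding a wall to an infected box costs $O(a)$, and creating a cube of side $n$ costs $O(a^3+na)$. Replacing two boxes at distance $n$ by their hull costs $O(a(n+a))$: we make them overlap in a cube of side $a$, and then (G1) fills the hull as in Lemma 5. We *win* if we obtain a box with a side at least $s_+$, since (G5) then applies at further cost $O(as_-)$. We shall win at cost $L^{1-2\varepsilon_0+o(1)}$.

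**Free growth.** Suppose $S\cap(F\cup F')$ contains a path of diameter $a$ at distance at least $a$ from the rim. By (G6), its component in $S\cap(F\cup F')$ meets $F$. The projection of that component to $F$ becomes infected, because a site lying between the box and a site of $S$ needs just one more neighbour. So $F$ is infected at no cost.

Call a box *stuck* if no wall has such a path. Free growth takes any box to the smallest stuck box containing it, unless we win first. For a wall $F$ of a stuck box:

$(\ast)$ every site of $S\cap(F\cup F')$ at distance at least $3a$ from the rim lies in a component of $S\cap H_F$ of diameter less than $a$, and hence in $Z(H_F)$.

**A chain of boxes.** Let $B_0$ be the smallest stuck box containing the cube of radius $m$ about $x$. Given $B_i$, let $P_i$ be the set of sites of $\mathcal K$ within distance $1$ of it. Let $B_{i+1}$ be the smallest stuck box containing $B_i$ and the cubes of radius $m$ about $P_i$.

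Each step costs $O(ma)$ and strictly enlarges the box, so we eventually win. If this takes at most $s_-$ steps, we are done. Otherwise, among the last $s_-$ steps there is one, before the winning step, at which $B_{j+1}$ lies within distance $\Delta$ of $B:=B_j$. It suffices to find a cheap way to infect $B$.

**Starting again.** Discard the sites added so far. Create cubes of radius $10\Delta$ about the corners of $B$ and, for each edge of $B$, about a maximal separated set of sources within distance $5\Delta$ of that edge. By (G3) there are $O(1)$ cubes. Let the boxes grow freely, and replace any two within distance $100b$ by their hull. In addition, enlarge a box $C$ by $300b$ in all directions whenever one of the following holds:

1. a face of $C$ is within distance $100b$ of the plane of a parallel face of $B$;
2. a source is within distance $50b$ of an edge of $C$;
3. a weak source within distance $5\Delta$ of an edge of $B$ is within distance $100a$ of a wall of $C$ perpendicular to that edge.

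Follow one initial cube through these operations. Rule 1 is used $O(1)$ times, and rule 3 is used $O(L^{1-c_0/2})$ times by (G3). The sources that trigger rule 2 at a given one of the twelve edges are strictly monotone in two coordinates, so it is used $O(L^{0.9})$ times by (G4). Thus, within our budget, we either win or reach a family of *final boxes*: stuck boxes, more than $100b$ apart, to which no rule applies.

Let $Z$ be the union of all 2-clusters of diameter at most $15a$.

**Claim 1.** *Every site $y\in\mathcal K$ in a wall $F$ of $B$ lies in $Z$ or in a final box.*

*Proof.* Suppose $y$ is in no final box. By $(\ast)$ we may assume that $F$ is perpendicular to $e_1$ and that $y$ is within distance $3a$ of the side of $F$ on which $x_2$ is largest. Let $e$ be the adjacent edge of $B$; it is parallel to $e_3$.

Call a final box *thick* if its projection along $e_3$ contains everything within distance $5\Delta$ of the projection of $e$. Both ends of $e$, and all sources within distance $5\Delta$ of $e$, lie in thick boxes. Let $F_-$ and $F_+$ be the walls facing $y$ of the nearest thick boxes below and above $y$. Let $F_0$ be the wall of $B_{j+1}$ in direction $+e_2$.

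Consider the sites of $S\cap H_F$ that lie in $F_\pm$ within distance $2\Delta$ of $e$, or in $F_0$ between $F_-$ and $F_+$. They are far from the rims of these walls; for $F_0$ we use that $B_{j+1}$ contains the cube of radius $m$ about $y$. By $(\ast)$ they lie in $Z(H_{F_\pm})$ or $Z(H_{F_0})$. In particular we may assume $y\notin F_\pm$.

Let $W$ be the component of $y$ in the part of $S\cap H_F$ strictly between the planes of $F_-$ and $F_+$, and strictly before the plane of $F_0$. By $(\ast)$ for $F$, it does not reach the level $x_2=y_2-10a$. So it lies within distance $2\Delta$ of $e$. Each non-seed of $W$ has two earlier neighbours in $H_F$, and these are in $W$ or among the wall sites just considered.

Suppose $W$ has diameter at least $10a$, and apply Lemma 4 with $n=10a$. If the resulting subset is not adjacent to $F_\pm$, then it consists of sources lying in no thick box, which is impossible. If it is adjacent to $F_-$, say, then together with the adjoining small 2-clusters it forms a 2-cluster in $H_F\cup H_{F_0}\cup H_{F_-}$. This gives a weak source to which rule 3 applies. Hence $W$ has diameter less than $10a$, and adding the adjoining 2-clusters shows that $y\in Z$. ∎

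**Claim 2.** *After the final boxes are removed, every component of $\mathcal K\cap B$ has diameter less than $b$.*

*Proof.* Otherwise apply Lemma 4 to a component, obtaining a set $W$ of diameter between $b$ and $2b$. It is adjacent to at most one final box, say $C$.

We first show that each $y\in W$ in a wall $F$ of $C$ belongs to $Z$. By $(\ast)$ we may assume that $W$ is within distance $3b$ of an edge of $C$. Since rule 1 does not apply, $W$ can be adjacent only to a wall $F_0$ of $B$ perpendicular to this edge, and only far from its rim. So, by $(\ast)$ for $B$, the component of $y$ in $W\cap H_F$ grows by the two-neighbour rule with help only from $F_0\cap Z(H_{F_0})$. Since rule 2 does not apply, its diameter is less than $10a$. Thus $y\in Z$.

We now use slices, following [12]. Say $W$ has extent at least $b$ in direction $e_3$. By (G2), the cube of side $10b$ about $W$ contains a horizontal layer of thickness $100a$ that is crossed by $W$ and has no crowded site. The two-neighbour closure $Z_0$ of the seeds in this layer has components of bounded diameter.

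Let $H$ be a horizontal slab in the middle fifth of the layer. Near $W$ we have $Z\cap H\subset Z_0$. A site of $W\cap H$ outside $Z$ is not adjacent to $C$. It therefore has two earlier neighbours in $H$, each in $W$ or, by Claim 1, in $Z$. By induction $W\cap H\subset Z_0$. So $W$ cannot cross the middle fifth, a contradiction. ∎

The site $x$ and the sites of $P_0,\dots,P_{j-1}$ are centres of cubes of radius $m$ inside $B$. By Claim 2, each is within distance $b$ of a final box. Enlarge the final boxes by $2m$, and then repeat the free growth and merging. The resulting boxes are stuck and far apart, and they contain all these cubes. By induction, one of them contains $B_0,B_1,\dots,B_j$. The remaining steps of the chain cost $O(mas_-)$. This proves Lemma 7. ∎

### 4.3. Removing the added sites

We return to general $(d,r)$. Put $\ell=L^7$ and $R=\ell^{10d(k+1)}$. By (1),
$$R=h^{o(1)}\qquad\text{and}\qquad h=K^{o(1)}.$$
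Partition $\mathbb Z^d$ into *tiles* of side $10\ell$. A *core* is a cluster of diameter between $\ell$ and $2\ell$.

Call $A$ *typical* in a region if it is $L^4$-regular there, and every path of diameter $\ell$ meets a good cube of a fixed partition into cubes of side $L^4$. By Lemmas 5 and 7 and Peierls' argument, this fails with negligible probability in a cube of side $K^{O(1)}$.

If $A$ is typical and a tile meets a core, then adding at most $k$ seeds makes the surrounding cube of side $50\ell$ internally spanned. Such a cube is internally spanned with probability $O((\ell/K)^d)$, by regularity and the minimality of $K$. Summing over the added set, at a loss of a factor $p^{-k}$ for each, we obtain
$$\mathbb P(\text{a given tile meets a core})\le K^{-d+o(1)}.\tag{2}$$

We also need a comparison that loses only a factor $1+o(1)$. Let $U$ be a cube of side at most $h^2$, and let $X$ be empty or the intersection of $U$ with a half-space. Run the process in $U$ from $A\cup X$. Let $\mathcal H_t$ be the union of the infected components at time $t$ that meet $X$ or have diameter at least $\ell$.

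Let $Q$ be a cube whose $\ell^3$-neighbourhood $Q^+$ lies in $U\setminus X$. Give weight $2^{-j}$ to a tile that is $j$ steps from the tiles meeting $Q$. For $h^{1/10}\le V\le h$, let $T_1$ be the first time at which the tiles meeting $\mathcal H_t$ have total weight at least $V$. Let $T_2$ be the first time at which some tile in $Q^+$ is entirely infected.

**Lemma 10.** *For every $t$, up to a negligible additive error,*
$$\mathbb P(T_2\le t+R)\ge(1-V^{-1/10})\,\mathbb P(T_1\le t).$$

The proof uses the principle, familiar from [2], that exploring $V$ sites does not detect a change of density much smaller than $V^{-1/2}$.

*Proof.* Let $w_x$ be the weight of the tile of $x$, put $\delta=V^{-2/3}$, and let $A'$ have density $p(1-\delta w_x)$ at $x$.

*Thinning.* Let $\mathcal Y$ be the set of tiles meeting cores. By (2), $|\mathcal Y|\le\ell$ except with negligible probability. For each possible value of $\mathcal Y$, explore as follows. Reveal the tiles that are in $\mathcal Y$ or meet $X$, together with their neighbours (diagonal neighbours included). Compute $\mathcal H_t$ using only the revealed seeds. If its weight is at least $V$, stop with success. Otherwise reveal all neighbours of the tiles it meets and repeat, stopping with failure when there are no new ones.

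For the true value of $\mathcal Y$, the exploration succeeds exactly when $T_1\le t$. To see this, suppose it fails, and add the infected sites of the full process in order. Each new component of the kind counted by $\mathcal H_t$ is a core, or lies within distance $\ell+1$ of $X$ or of earlier such components. By induction it lies in the revealed region, and so it was found.

The likelihood ratio of $A'$ to $A$ on the revealed sites is at least
$$\exp\Big(-\frac\delta{1-p}\sum w_x\big(\mathbf 1_{x\in A}-p\big)-\delta^2\sum w_x^2\Big),$$
and $\sum w_x^2\le V^{1+o(1)}$. By Azuma's inequality, the first sum is at most $V^{5/9}$ except with probability $\exp(-V^{1/9-o(1)})$. This remains negligible after a union bound over $\mathcal Y$.

Given a successful exploration in which each tile of $\mathcal Y$ meets a core, the event that no other tile does so is decreasing in the unrevealed seeds. It is therefore at least as likely for $A'$ as for $A$. Summing over these disjoint events, we find that thinning reduces $\mathbb P(T_1\le t)$ by a factor no smaller than $1-V^{-1/10}$, up to a negligible error.

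*Sprinkling.* For each tile, of weight $w$, and each set $Y$ of at most $k$ sites in it and its neighbours, add $Y$ to $A'$ independently with probability $\delta w/R$. Call the result $A''$.

Conditionally on $A''\setminus\{x\}$, a given set containing $x$ was added with probability at most $2(2/p)^k\delta w/R$, since its other sites could instead have belonged to $A'$. By the choice of $R$, these probabilities sum to at most $p\delta w_x$. So $x\in A''$ has conditional probability at most $p$, and $A$ stochastically dominates $A''$.

Since $\delta\ell^d\to0$, the set $A'$ is also typical except with negligible probability. Suppose it is typical and has $T_1\le t$. The tiles within distance $\ell^3/2$ of $Q$ that meet $\mathcal H_t$ have total weight at least $V-1$. For each of them, a nearby good cube supplies a set $Y$ whose addition infects the tile by time $t+R$. None of these sets is added with probability at most $\exp(-\delta(V-1)/R)$, which is negligible. ∎

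Partition $\mathbb Z^d$ into *blocks* of side $\beta=h^{1/2}$. A *giant* is a cluster of diameter between $\gamma=h^{1/5}$ and $2\gamma$. A block is *big* if it contains a giant. Let $\pi_0$ be the probability that a block is internally spanned.

**Lemma 11.** *We have $\pi_0=(1+o(1))(\beta/K)^d$. A block is big with probability $(1+o(1))\pi_0$. It meets a giant that it does not contain with probability $O(\pi_0\gamma/\beta)$.*

*Proof of Lemma 11 and Theorem 3.* Let $\pi_1$ be the probability that a block is big. Then $\pi_0\le\pi_1=o(1)$ by (2). Also $\pi_1\ge cK^{-d}$, because a percolating set produces a giant.

Let $Q$ be the central subcube of side $\beta-\gamma$. A giant that meets the block and is not inside $Q$ lies in one of $O((\beta/\gamma)^{d-1})$ cubes of side $4\gamma$. The block contains $\Omega((\beta/\gamma)^d)$ disjoint such cubes, so this event has probability $O(\pi_1\gamma/\beta)$.

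Apply Lemma 10 with $U$ the block, $X=\emptyset$, $V=h^{1/10}$ and $t=\beta^d$. A giant in $Q$ implies $T_1\le t$, and by regularity an infected tile fills the block. Hence $\pi_0=(1+o(1))\pi_1$.

Percolation requires a giant, and under regularity it follows from an internally spanned block. So for $n\le K^2$ it has probability $1-\exp(-\pi_0(n/\beta)^d)+o(1)$. Taking $n=K-1$ and $n=K$ determines $\pi_0$. ∎

## 5. The speed of growth

Let $\bar A$ be the union of the clusters of diameter less than $\ell$. It is infected by time $R$, and away from cores it is closed under the dynamics. Put $\kappa=1/(100d)$, $\rho=h^{1-\kappa}$ and $D=\rho R$. We first show that nothing runs far ahead of an interface.

**Lemma 12.** *Let $U$ be the cube of side $h^2$ about the origin, and let $X$ be its intersection with a half-space. With probability at least $1-h^{-\kappa}$, whenever $x\in\mathcal H_t$ and $t,\|x\|\le h^{1+\kappa}$, all sites within distance $\rho$ of $x$ are infected by time $t+D$.*

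*Proof.* We may assume that $A$ is typical and has no core in $U$. Regularity deals with sites within distance $3\rho$ of $X$. Cover the other sites by the middle thirds of $O(h^{2\kappa d})$ cubes $Q$ of side $\rho$, and take $V=h^{1/2}$. If $x\in\mathcal H_t$ is in the middle third of $Q$, then $T_1\le t$, because $x$ is connected to $X$.

Regularity gives $T_1\le T_2+VR$. Therefore, by Lemma 10,
$$\sum_{t\le2h^{1+\kappa}}\mathbb P(T_1\le t,\ T_2>t+R)\le Ch^{1+\kappa}V^{-1/10}+2VR.$$
It follows that $\mathbb P(T_1\le h^{1+\kappa},\ T_2>T_1+2\rho)=O(h^{2\kappa-1/20})$. Summing over $Q$ gives $O(h^{-1/50})$. Finally, an infected tile in $Q^+$ spreads over the required region within time $D/2$. ∎

**Lemma 13.** *For each unit vector $u$ there is $t_u\in[h/d,2hR]$ with the following properties, where $X=\{x:x\cdot u\le-h\}$ and $\xi=2h^{1-\kappa/3}$.*

(i) *The origin lies in $[X\cup\bar A]_{t_u-\xi}\setminus\bar A$ with probability smaller than every power of $1/h$.*

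(ii) *Let $X'$ be a translate of $X$. With probability at least $1-2h^{-\kappa}$, the set $[X'\cup A]_{t_u+\xi}$ contains every $z$ with $\|z\|\le h$ that is within Euclidean distance $h$ of $X'$.*

*Proof.* We use Kesten's martingale method [18] in the form developed for fronts in [4], with a forced minimum speed as in [14].

Given a set $Y$, let $Y_0=Y$. Obtain $Y_{t+1}$ from $Y_t$ by adding two kinds of site:

* sites outside $\bar A$ with $r$ neighbours in $Y_t\cup\bar A$, at least one of them in $Y_t$;
* if $t+1\ge D$, all sites within distance $\rho$ of $Y_{t+1-D}$.

Let $\theta(Y)$ be the first $t$ with $0\in Y_t$, and let $f(Y)=\mathbb E\,\theta(Y)$. The time $\theta(Y)$ is decreasing in $Y$ and depends only on $\bar A\setminus Y$. Enlarging $Y$ by distance $j\rho$ reduces it by at most $jD$. In particular $h/d\le\theta(X)\le2hR$. Put $t_u=f(X)$.

At stage $i$, reveal $X_{iD}$ and the seeds within distance $2\ell$ of it, which determine it. Restarting from $X_{iD}$ delays the evolution by at most $D$. Enlarging this set by $\rho$ changes the time by at most another $D$, and the result depends only on unrevealed seeds. So the conditional expectation of $\theta(X)$ is
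$$\min\{\theta(X),iD\}+f(X_{iD})+O(D).$$
Since $X_{(i+1)D}$ is within distance $2D$ of $X_{iD}$, this martingale has increments $O(\rho R^2)$. There are $O(h/\rho)$ of them. By Azuma's inequality, $|\theta(X)-t_u|<\xi/2$ except with probability $\exp(-h^c)$.

If there is no core nearby then $[X\cup\bar A]_t\subset X_t\cup\bar A$, which gives (i). For (ii), assume the event of Lemma 12 for $X'$. By induction, $X'_t\subset\mathcal H_{t+R}$ within distance $h^{1+\kappa}-t$ of the origin. Now apply the concentration estimate at each $z$. ∎

**Lemma 14.** *We have $\mathbb P(0\in\bar A)=o(1)$ and $\sup_ut_u=(1+o(1))h/v$. Moreover $L^{-4d}\le v=o(1)$ and $\mu=v^{-o(1)}$. If $t_u=(1+o(1))h/v$, then $u$ is within $o(1)$ of an axis direction.*

*Proof.* Let $r=3$, and take $n_0$ large. Call a site *clear* if there is no crowded site within distance $10b$ of it, and no cube violating (G2) within distance $10\ell$. The slicing argument of Claim 2 shows that a cluster of diameter at least $b$ forces a violation of (G2).

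Let $Z_0$ be the union of the 2-clusters of diameter less than $2n_0$. Near a clear site we have $\bar A\subset Z_0$, the components of $Z_0$ have diameter less than $2n_0$, and a site outside $Z_0$ has at most one neighbour in $Z_0$. The first assertion follows, and then so does the second, by Lemma 13.

Suppose there are no cores nearby, and that the origin is outside $\bar A$ and is infected by time $t$ from $\{x_1\le-h\}\cup\bar A$. Walk back to the half-space through earlier infected sites outside $\bar A$. A clear site outside $Z_0$ has two earlier neighbours outside $Z_0$, so from such a site we may step to one of them without decreasing $x_1$. Hence $x_1$ decreases only within distance $2n_0$ of the origin or of a site of the walk that is not clear. For $h\le t\le hR$, Lemma 6 gives, with high probability,
$$h\le Ct\big(bp^{n_0/3}+\ell e^{-p^{-2}/3}\big).$$
As $n_0$ is arbitrary, $v$ is smaller than every power of $p$.

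For $r=2$ take $n_0=10d$. Call a site clear if there is no seed within distance $10n_0$ and no crowded site within distance $10\ell$. Such a site is neither in $\bar A$ nor adjacent to it. The same argument gives the first two assertions and $v=O(p^{1/d})$.

The lower bound on $v$ follows from regularity. Finally, if $\|u\|_1-\|u\|_\infty\ge\varepsilon$, then $\{x\cdot u\le-h\}$ contains a cross of thickness $L^4$, with arms of length $2h/\varepsilon$, whose hull contains the origin. So $t_u=O(\mu h/\varepsilon)=o(h/v)$. ∎

Now put $m=h^{\kappa/(10d)}$. We say that $A$ is *sound* in a cube $Q$ if it is $m$-regular there and the following holds. For every $n\ge\sqrt K$ and every block in $Q$, if the block is infected, then the process in $Q$ infects all sites of $Q$ within distance $n$ of it in time $(1+o(1))n/v$. The $o(1)$ term is the one produced by the next proof.

**Lemma 15.** *In a cube of side between $K$ and $K^2$, the set $A$ is sound with probability at least $1-\exp(-h^c)$.*

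*Proof.* Let $w=h^{1+\kappa/(2d+2)}$. Call a site *fast* if the Euclidean ball of radius $w$ about it, together with $A$, infects the ball of radius $2w$ within time $(1+2\varepsilon)w/v$.

Suppose a ball of radius $y\in[w,2w]$ is infected. Cover the shell between radii $y$ and $y+(1-\varepsilon)h$ by cubes of side $h$. Within distance $3hR$ of such a cube, the ball contains the tangent half-space moved inwards by $\varepsilon h$, since $(hR)^2/w=o(h)$. So Lemma 13(ii) advances the radius by $(1-\varepsilon)h$ in time $(1+o(1))h/v$. We use the lemma $O((w/h)^{d+1})$ times in all. Hence a site is fast with probability $1-O(h^{-\kappa/2})$.

This event has range of dependence at most $h^2$. By Chernoff's bound, except with probability $\exp(-h^c)$, every axis-parallel progression in $Q$ with step $w$ and at least $K^{1/3}$ terms has a proportion at most $h^{-\kappa/4}$ of terms that are not fast.

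Using regularity, grow the block into a ball of radius $w$ at distance at least $h^2$ from the boundary of $Q$. Move this ball in steps of $w$ in each of the $2d$ directions. For steps from sites that are not fast, for short arms, and near the boundary, use regularity; this takes time $o(n)$ in total. In time $(1+3\varepsilon)n/v$ we obtain a cross whose hull contains the required set. The hull fills in time $O(\mu n)=o(n/v)$. Let $\varepsilon\to0$ slowly. ∎

## 6. Bootstrap percolation of cubes

Centre unit cubes at the points of a Poisson process of intensity $\eta^{d-1}$ in $\mathbb R^d$. A box is *built* if it can be obtained from some of these cubes by repeatedly replacing two intersecting boxes by their hull. The next lemma adapts Holroyd's theorem [17] and the variational principle of [6] to this process.

**Lemma 16.** *For every $\varepsilon>0$ there is $M$ such that the following hold as $\eta\to0$.*

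(i) *A given unit cube meets a built box with longest side in $[M/\eta,2M/\eta]$ with probability at most $e^{-(d\alpha_d-\varepsilon)/\eta}$. It meets a smaller built box with probability $o(1)$.*

(ii) *Let $w\ge1/\eta$. With probability at least $e^{-(d\alpha_d+\varepsilon)/\eta}$, some $O(w)$ cubes centred in $[0,2w]^d$ build a box containing $[0,w]^d$.*

*Proof.* The graph of $g$ has the parametrization $g=y/(e^y-1)$, $z=g+y$, with $y\in\mathbb R$. This shows that $g$ is convex, grows logarithmically at $0$, and decays exponentially at infinity.

The function $ze^{(g(z)-z)s}$ is a probability density on $[0,1]$. Consider the event that a Poisson process of rate $z$ on the line has no gap longer than $1$ between $0$ and its first point beyond $l$. Changing measure to the renewal process with the above density shows that its probability lies in
$$\big[e^{-(l+1)g(z)},\ e^{-lg(z)}\big].\tag{3}$$

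For (ii), put $l=\eta^{-1/2}$. Cubes along the diagonal build a box containing $[0,l]^d$ with probability $\eta^{O(l)}$. By (3), the cube $[0,il]^d$ can be extended by $l$ in a given direction with probability at least $\exp(-(l+2)g((\eta il)^{d-1}))$. Harris's inequality and a Riemann sum give (ii).

For (i), fix a small $z_0>0$, and put $g_0(z)=g(z+z_0)$ and $G=g(z_0)$. Let $\Psi(x)$ be the infimum of
$$\int\sum_j g_0\Big(\prod_{i\ne j}y_i\Big)\,dy_j\tag{4}$$
over increasing polygonal paths from $0$ to a point that is at least $x$ in each coordinate. Then $\Psi$ is increasing and subadditive, and $\Psi(x)\le G|x|$, where $|x|=\sum x_i$.

*The variational bound.* We show that $\Psi(x)\ge d\alpha_d-\varepsilon$ when $\max x_i\ge M$, for suitable $z_0$ and $M$. Put $P_j(s)=\prod_{i\ne j}\min\{y_i,s\}$ and
$$\Phi(y)=\sum_j\int_0^{y_j}g_0(P_j(s))\,ds.$$
For $y_k<s<y_j$ we have $P_j(s)/y_k=P_k(s)/s$ and $P_j(s)\le P_k(s)$. So, by convexity,
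$$\partial_k\Phi\le g_0(P_k(y_k))+\int_{y_k}^\infty g_0'(P_k(s))P_k'(s)\,ds=g_0\Big(\prod_{i\ne k}y_i\Big).$$
Thus (4) is at least the value of $\Phi$ at the end of the path.

Given a path, translate it by $(\varepsilon',\dots,\varepsilon')$, join it to $0$, and then raise all remaining coordinates to at least $M$. This adds at most $dG\varepsilon'+dMg(\varepsilon'^{\,d-2}M)$ to (4). At the new endpoint, $\Phi\ge d\int_0^Mg_0(s^{d-1})\,ds$. Choosing $z_0$, then $\varepsilon'$, then $M$ gives the bound.

*The induction.* For a box $B$ with integer corners, let $I(B)$ be the event that $B$ is the smallest such box containing some built box. Let $x$ be $\eta$ times its vector of side lengths. We claim that, for small fixed $\delta$ and $\delta\le|x|\le3dM$,
$$\eta\log\mathbb P(I(B))\le-(1-\varepsilon)\Psi(x)-G\delta+o(1).\tag{5}$$

If $B$ has longest side $n$, then $I(B)$ requires a centre in each of $\lfloor n/3\rfloor$ slices of thickness $3$. Hence
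$$\mathbb P(I(B))\le\big(3(\eta n)^{d-1}\big)^{\lfloor n/3\rfloor},\tag{6}$$
which proves (5) for $|x|\le4\delta$. We continue by induction on $\lfloor|x|/\delta\rfloor$. There are boundedly many stages and $\eta^{-O(1)}$ choices of boxes at each, so union bounds do not affect (5).

Undo the merges, always passing to the part whose integer box has the larger sum of sides. Stop at the first integer box $B_1$ with $|x_1|\le|x|-\delta$.

Suppose $|x_1|<|x|-2\delta$, and let $B_2$ be the other part in the last merge undone. Then $|x_1|,|x_2|\ge\delta$, and $\Psi(x)\le\Psi(x_1)+\Psi(x_2)+G\delta$. The events $I(B_1)$ and $I(B_2)$ occur disjointly, so the BK inequality gives (5).

Otherwise $|x|-|x_1|\in[\delta,2\delta]$. In each direction $j$, the projection of $B$ less that of $B_1$ must be covered, apart from unit margins, by projections of cubes centred in $B\setminus B_1$. The number of centres with two or more coordinates outside the ranges of $B_1$ has mean $O(\delta^2/\eta)$. For any $\varepsilon''>0$ and small enough $\delta$, it exceeds $\varepsilon''\delta/\eta$ with probability at most $e^{-2G\delta/\eta}$.

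Condition on these centres and delete their projections. The remaining intervals must be covered by independent Poisson processes, of rate $z_j=\prod_{i\ne j}(x_1)_i$ in direction $j$. By (3), if $\varepsilon''$ is small, the total probability is at most
$$2\exp\Big(-\frac{1-\varepsilon}\eta\sum_jg_0(z_j)(x-x_1)_j\Big)\le2e^{-(1-\varepsilon)(\Psi(x)-\Psi(x_1))/\eta}.$$
This event is independent of $I(B_1)$, and (5) follows.

After renaming $\varepsilon$, the first part of (i) follows from (5) and the variational bound. The second follows by summing (5) and (6), since a bounded region is empty with high probability. ∎

## 7. The time near the critical probability

### 7.1. Upper bound

**Lemma 17.** *Fix a small $\varepsilon>0$. Let $N\to\infty$ with $N\le1/v$, and let $Q$ be a cube of side $n\in[NK,K^2]$. Let $\omega$ contain each block in $Q$ independently with probability at least $(1-\varepsilon^2)\pi_0$. With probability at least $1-(n/K)^d\exp(-N^c)$, the following holds: for every sound $A$, the set $A\cup\omega$ infects $Q$ by time $(1+\varepsilon)t(N)$.*

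*Proof.* Represent $\omega$ as the set of blocks hit by a Poisson process, and put $\sigma=(1+\varepsilon/3)2vt(N)$. By time $(1+\varepsilon/2)t(N)$, the cube of side $\sigma+2h$ about each Poisson point is infected, as far as it lies in $Q$. Because of these margins, each merge of the cubes of side $\sigma$ can be carried out by regularity, in time $O(\mu)$ times the size of the hull.

Take $\sigma$ as the unit of length. By Lemma 11, the intensity is at least $\eta^{d-1}$ with $\eta=(1+c)\alpha_d/\log N$. Let $w=N^\delta$, where $\delta$ is small in terms of $\varepsilon$. With the stated probability, both of the following hold in $Q$.

* Every cube of side $N^{1-3\delta}$ contains an occurrence of the event in Lemma 16(ii). Indeed, it contains $\Omega(N^{d(1-4\delta)})$ independent trials, each of probability at least $N^{-d/(1+c/2)}$.
* Every box with one side $1/2$ and the other sides $w$ contains a Poisson point.

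By the second property, an infected cube of side $w$ can be moved by $1/2$ in any direction with one merge. So all of $Q$ is infected after a further time $O(\mu\sigma wN^{1-3\delta})$. This is $o(\sigma/v)$, since $\mu=v^{-o(1)}$. ∎

### 7.2. Lower bound

**Lemma 18.** *Fix $\varepsilon>0$, and suppose $N=\min\{n/K,1/v\}\to\infty$, where $n=\infty$ stands for $\mathbb Z^d$. Then any given site is uninfected at time $t=(1-\varepsilon)t(N)$ with high probability.*

*Proof.* Take the site to be the origin, and extend $A$ to the cube $U$ of radius $K/v$ about it. Note that $t=o(K/v)$. By Lemma 11 and $1/v=h^{o(1)}$, with high probability every giant in $U$ lies in a block.

Let $A^*$ be the closure of the seeds of $U$ outside big blocks. Its components have diameter less than $\gamma$, and it agrees with $\bar A$ at distance more than $2\beta$ from all cores and from the boundary of $U$. In particular $0\notin A^*$ with high probability.

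By Lemma 14 and symmetry, choose unit vectors $u_i=e_i+o(1)$ with $t_{\pm u_i}=(1+o(1))h/v$. Put $H=\sqrt K$ and $t'=(1-\varepsilon/4)H/v$. We claim that with high probability, for each $u=\pm u_i$ and every $z\notin A^*$ in the middle half of $U$,
$$z\notin\big[\{x:x\cdot u\le z\cdot u-H\}\cup A^*\big]_{t'}.\tag{7}$$

Let $s=t_u-\xi$, as in Lemma 13. Mark a site if there is a core within distance $2s$, or if the event of Lemma 13(i), translated to it, occurs. If (7) fails, go back in time from $z$ in steps of duration $s$. At each step, move to the infected site outside $A^*$, within distance $s$, that maximizes $x\cdot u$. Such a site exists because $A^*$ is closed.

This walk ends in the half-space. A step from an unmarked site lowers $x\cdot u$ by at most $h$, so these steps account for at most $(1-\varepsilon/5)H$ of the descent. By Lemma 6 with $j=H/h^2$, the steps from marked sites cross a set of levels of measure $o(H)$, except with probability $2^{-j}$. A union bound over $z$ proves (7).

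Now use the coordinates $x\cdot u_i$ to define cubes and hulls. Consider the big blocks that meet the grid and are within distance $t$ of the origin. Place cubes of radius $y$ about their centres, and merge intersecting boxes until none remain. Call the resulting family $\mathcal P(y)$.

Enlargement commutes with taking hulls. So a member of $\mathcal P(y)$, enlarged by $H+10$, lies in a member of $\mathcal P(y+H+10)$. By (7), during time $t'$ the growth from the members of $\mathcal P(y)$ inside one member of $\mathcal P(y+H+10)$ stays away from its boundary. The growth in different members therefore does not interact. By induction, the infected set at time $it'$ is contained in the union of $A^*$ and $\mathcal P(C\beta+i(H+10))$.

Hence, if the origin is infected at time $t$, it lies in a box built from cubes of side $(1-\varepsilon/2)2vt(N)$ centred at Poisson points representing the big blocks. After rescaling, Lemma 11 gives $\eta\le(1-c)\alpha_d/\log N$, and the points lie in a region of volume at most $N^{d+o(1)}$. A built box with a side at least $M/\eta$ contains one with longest side in $[M/\eta,2M/\eta]$. So the probability is $o(1)$ by Lemma 16(i). ∎

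*Proof of Theorem 2.* The lower bounds are given by Lemma 18. For the upper bounds, apply Lemmas 15 and 17 with $\omega$ the set of internally spanned blocks, which are infected by time $\beta^d$. The hypothesis on $n$ gives $\log(n/K)\le N^{o(1)}$, and also $n\le K^2$ by (1) and Lemma 14. For $\tau$, use a cube of side $K/v$ about the origin. ∎

## 8. Concentration for all $p$

For a box $Q\subset[n]^d$, let $E_Q(t)$ be the event that some site of $Q$ is uninfected at time $t$. The first lemma holds for every $p$.

**Lemma 19.** *Let $s\ge1$, and let $Q^+$ be the set of sites within distance $t+2s$ of $Q$. If $t+2s$ and the sides of $Q$ are at most $n/4$, then*
$$\mathbb P(E_Q(t+2s))\le\mathbb P(E_Q(t))\,\mathbb P(E_{Q^+}(s-1)).$$

*Proof.* After reflections, the grid extends beyond $Q^+$ in all positive directions. Suppose $z\in Q$ is uninfected at time $t+2s$. This remains true if everything outside $Q^+$ is initially infected. Let $U_j$ be the uninfected set at time $j$ in the modified process. The absence of seeds in $U_{2s}$ certifies $E_Q(t)$.

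Choose $x\in U_{2s}$ with the largest coordinate sum. Since $r\le d$, each site of $U_j$ has a neighbour in $U_{j-1}$ in a positive direction. After $s+1$ such steps from $x$ we reach a site $y\in U_{s-1}$. The non-seeds within $\ell^1$-distance $s-1$ of $y$ certify $E_{Q^+}(s-1)$. Their coordinate sums exceed that of $x$, so they avoid $U_{2s}$. Apply the BK inequality. ∎

Next we prove a one-sided form of Talagrand's isoperimetric inequality [19], by Bobkov's method [8].

**Lemma 20.** *Let $\omega$ be a $q$-random subset of a finite set, with $q\le1/4$. Let $f$ be the indicator of a decreasing event with $\mathbb Ef\le e^{-M}$, where $M\ge1$, and put $\mathrm{Piv}=\{x:f(\omega\cup\{x\})=0\}$. Then*
$$\mathbb E\big[f\sqrt{q|\mathrm{Piv}|}\big]\ge\tfrac18\sqrt M\,\mathbb Ef.$$

*Proof.* Let $I(y)=\sqrt M\,y(1-y^{1/M})$, so that $|I''(y)|\le2/(\sqrt My)$. For $0\le b\le a\le1$ we have
$$I((1-q)a+qb)\le(1-q)\sqrt{I(a)^2+16q(a-b)^2}+qI(b).$$
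Indeed, by concavity and Taylor's formula, the left side exceeds $(1-q)I(a)+qI(b)$ by at most $2q(a-b)^2/(\sqrt Ma)$. The right side exceeds it by at least that much, since $I(a)\le\sqrt Ma$.

Induction on the number of coordinates, using Minkowski's inequality, gives
$$I(\mathbb Ef)\le\mathbb E\Big(I(f)^2+16q\sum_x\big(f(\omega)-f(\omega\cup\{x\})\big)^2\Big)^{1/2}$$
for every decreasing $f$ with values in $[0,1]$. For our indicator, $I(f)=0$ and $I(\mathbb Ef)\ge\sqrt M\,\mathbb Ef/2$. ∎

Write $t_*=t(1/v)$. The next proof is an enhancement argument in the style of [1].

**Lemma 21.** *Fix a small $\varepsilon>0$. Let $p\to0$, $n\ge K/v$ and $(1+\varepsilon)t_*\le t=O(t_*)$. Then, uniformly over boxes $Q$ with sides in $[t,2t]$,*
$$\mathbb P\big(E_Q((1+\varepsilon)t)\big)=o\big(\mathbb P(E_Q(t))\big).$$

*Proof.* Work in a cube $Q'\subset[n]^d$ of side $K/v$ containing all sites within distance $3t$ of $Q$. Let $\omega$ be its set of internally spanned blocks. Obtain $A^\circ$ from $A$ by resampling these blocks, conditioned not to be internally spanned. Then $A^\circ$ and $\omega$ are independent.

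By Lemma 11 and Harris's inequality, $Q'$ contains no giant with probability at least $\exp(-Cv^{-d})$. This is a lower bound for both $\mathbb P(\omega=\emptyset)$ and $\mathbb P(E_Q(t))$. Since $1/v=h^{o(1)}$, Lemma 15 shows that $A^\circ$ fails to be sound with probability $o(\mathbb P(E_Q(t)))$. Fix a sound $A^\circ$.

For a set of blocks $\zeta$, let $f(\zeta)$ indicate that $A^\circ\cup\zeta$ does not infect $Q$ by time $t$. Let $\mathcal N(\zeta)$ be the set of blocks within $j=\varepsilon vt/(2\beta)$ steps of $\zeta$. If $f(\omega)=1$ then $E_Q(t)$ holds. By soundness, $E_Q((1+\varepsilon)t)$ implies $f(\mathcal N(\omega))=1$. It is therefore enough to prove that $\mathbb Ef(\mathcal N(\omega))=o(\mathbb Ef(\omega))$.

Write $\pi_0=1-e^{-\nu}$. Represent $\omega=\omega_1\cup\omega_2$ by independent Poisson processes of rates $(1-y)\nu$ and $y\nu$ per block. Put $\zeta=\omega_1\cup\mathcal N(\omega_2)$ and $P(y)=\mathbb Ef(\zeta)$, and let $\mathrm{Piv}$ be the set of blocks $x$ with $f(\zeta\cup\{x\})=0$. Then
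$$-P'(y)=\nu\sum_x\mathbb E\big[f(\zeta\cup\{x\})-f(\zeta\cup\mathcal N(x))\big]\ge\nu\,\mathbb E\big[f(\zeta)\,|\mathcal N(\mathrm{Piv})\setminus\mathrm{Piv}|\big].$$

When $f(\zeta)=1$, the set $\mathrm{Piv}$ lies within distance $O(t)$ of $Q$, and this is much less than the side of $Q'$. So each line of blocks meeting $\mathrm{Piv}$ contains $j$ blocks of $\mathcal N(\mathrm{Piv})\setminus\mathrm{Piv}$. By the Loomis–Whitney inequality,
$$\nu|\mathcal N(\mathrm{Piv})\setminus\mathrm{Piv}|\ge j\nu^{1/d}\big(\nu|\mathrm{Piv}|\big)^{1-1/d}\ge j\nu^{1/d}\big(\sqrt{\nu|\mathrm{Piv}|}-1\big).$$

For $y\le\varepsilon^2/2$, Lemma 17 gives $\mathbb E[f(\zeta)\mid\omega_2]\le\exp(-v^{-c})$. Apply Lemma 20 to $\omega_1$, conditionally on $\omega_2$. Since $j\nu^{1/d}\ge c\,vt/K\ge c/\log(1/v)$, we obtain $-P'(y)\ge v^{-c'}P(y)$. Hence $\mathbb Ef(\mathcal N(\omega))\le P(\varepsilon^2/2)=o(P(0))$. ∎

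*Proof of Theorem 1.* By passing to subsequences, we may assume that either $p\to0$ or $p\ge p_0$ for a small constant $p_0$. If $p\to0$, then $n/K\to\infty$ by Theorem 3. Theorem 2 then covers the range $n\le K/v$, so we may assume $n\ge K/v$. Put $t_0=2t_*(p)$ in the first case and $t_0=2t_*(p_0)$ in the second. In both cases $n/t_0\to\infty$.

Let $\varphi(t)$ be the maximum of $\mathbb P(E_Q(t))$ over boxes with sides at most $t$. By Lemmas 15 and 17 and monotonicity in $p$, we may take $\varphi(t_0)$ to be as small as we wish. Lemma 19 with $s=t+1$ gives $\varphi(4t)\le C\varphi(t)^2$. Iterating, we obtain
$$\varphi(t)\le C\exp\big(-c\sqrt{t/t_0}\big)\qquad\text{for }t_0\le t\le n/20.\tag{8}$$
In particular, $T\le\sqrt{nt_0}=o(n)$ with high probability.

Fix $\delta>0$, and let $t_\delta$ be the least integer with $\mathbb P(T\le t_\delta)\ge\delta$. It suffices to prove that $T\le(1+\varepsilon)t$ with high probability, where $t=(1+2\varepsilon)t_\delta$ and $\varepsilon>0$ is small. If $p\to0$, then $t\ge(1+\varepsilon)t_*$ by Lemma 18. If $p\ge p_0$, then $t\to\infty$, since $1-p=n^{-o(1)}$ ensures that there are empty cubes of every fixed size.

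Partition the grid into boxes $Q$ with sides in $[t,2t]$. They fall into $3^d$ classes, within each of which the events $E_Q(t)$ are independent. Since $\mathbb P(T\le t)\ge\delta$,
$$\sum_Q\mathbb P(E_Q(t))\le3^d\log(1/\delta).$$

We claim that $\mathbb P(E_Q((1+\varepsilon)t))=o(\mathbb P(E_Q(t)))$ uniformly in $Q$. If $t/t_0\to\infty$, this follows from (8) and Lemma 19 with $s=\varepsilon t/2$. Otherwise we may assume $t=O(t_0)$. Then $p\to0$, and Lemma 21 applies. Summing over $Q$ completes the proof. ∎

## 9. Open problems

Our theorems leave open the models with $r\ge3$ and $d\ge4$. The principal missing step is Lemma 7, whose proof uses the geometry of the edges of a three-dimensional box and the numerical value of $\lambda$.

**Question 22.** Do Theorems 1–3 hold for all $d\ge r\ge2$, with the same constants $\alpha_d$?

Outside the range of Theorem 2, Theorem 1 gives concentration but does not identify the median.

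**Question 23.** What is the median of $T$, asymptotically in terms of $K$, $v$ and $n$, when $\log(n/K)$ is a fixed power of $1/v$?
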